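\documentclass[11pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\newtheorem{conjecture}[equation]{Conjecture}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\imps}{IMPS}
\DeclareMathOperator{\Cyc}{Cyc}
\DeclareMathOperator{\cyc}{cyc}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cl}{\overline{\imps(r,k,q)}}

\title{Non-closed images and site-independent matrix product states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
W.~Hackbusch asked whether the site-independent cyclic matrix product states with bond dimension $r$, physical dimension $k$ and $q$ sites form a closed set. Czapli\'nski, Micha{\l}ek and Seynnaeve conjectured that, apart from trivial cases, this happens only when every cyclically symmetric tensor is such a state. We prove their conjecture for all but finitely many triples $(r,k,q)$.
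\end{abstract}

\section{Introduction}

Families of tensors used in numerical computation are usually images of polynomial maps. If such an image is not closed, then some tensors have no best approximation in the family.

We study the set $\imps(r,k,q)$ of tensors in $(\C^k)^{\otimes q}$ with coordinates $\tr(A_{x_1}\cdots A_{x_q})$, where $A_1,\dots,A_k$ are complex $r\times r$ matrices. It lies in the space $\Cyc^q(\C^k)$ of cyclically symmetric tensors, and we say that it \emph{fills} if it equals this space. It is closed when $r=1$, $k=1$ or $q\le2$. Our goal is to show that, for all other triples with at most finitely many exceptions,
\[
 \imps(r,k,q)\text{ is closed if and only if it fills}
\]
(Theorem \ref{thm:main}). In particular, with the same exceptions, it is not closed whenever
\[
 (k-1)r^2+1<\dim\Cyc^q(\C^k).
\]
This covers all $r$ up to about $k^{q/2}/\sqrt{q(k-1)}$.

A small example shows the mechanism. The image of $f(x,y,z)=(x,y,xz,yz)$ is dense in the quadric $u_1u_4=u_2u_3$, which contains the plane $u_1=u_2=0$. The two equations of the plane pull back to independent conditions. The preimage of the plane is therefore only a line, and the image of $f$ is not closed. In the same way, we find a linear space in $\cl$ whose dimension is almost that of the whole variety. So few of its equations are then needed that we can show that their pullbacks form a Gr\"obner basis. The exact dimension of $\imps(r,k,q)$ never has to be determined.

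Harris, Micha{\l}ek and Sert\"oz \cite[Section 4]{HMS} answered Hackbusch's question by showing that $\imps(2,4,q)$ is not closed for odd $q>1$. Czapli\'nski, Micha{\l}ek and Seynnaeve \cite{CMS} settled the case $r=2$ and conjectured the equivalence above. Using \cite{PVWC}, they also proved non-closedness when $q$ is large compared to $r$; see also \cite{BLF}. These bounds reach $r$ of order roughly $q^{1/3}$. The problem for site-dependent matrices is treated in \cite{LQY,BIMPS,BLF}.

We do not settle the remaining finite set of triples. Our bounds on it are effective, and the algorithm of \cite{HMS} decides each triple in principle, but the set is far too large for this to be practical.

Section \ref{sec:prelim} fixes notation. Section \ref{sec:image} shows that a closed image containing a suitable linear space must fill, and Section \ref{sec:linear} constructs such spaces. We prove the main theorem in Section \ref{sec:main} and give two examples in Section \ref{sec:examples}. Small bond dimensions need a different argument, which is given in the Appendix.

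\section{Preliminaries}\label{sec:prelim}

Throughout, $k\ge2$, $q\ge3$, $[k]=\{1,\dots,k\}$ and $V=\C^k$. We identify a word $x\in[k]^h$ with $e_{x_1}\otimes\dots\otimes e_{x_h}$ and often omit the tensor sign. Let $\sigma$ be the cyclic shift of $V^{\otimes q}$ and let $\cyc=\sum_{j=1}^q\sigma^j$. The distinct tensors $\cyc(x)$, for $x\in[k]^q$, form a basis of $\Cyc^q(V)$. We set
\[
 n=(k-1)r^2+1,\qquad N=\dim\Cyc^q(V).
\]
By Burnside's lemma, $k^q/q\le N\le k^q/q+k^{q/2}$.

\subsection{From matrices to labeled graphs}

We regard $(A_1,\dots,A_k)$ as one matrix $A=\sum A_ie_i$ with entries in $V$, or as a directed graph on $r$ vertices with edges labeled by vectors. Then $\imps(r,k,q)$ is the image of $\psi(A)=\tr(A^q)$, the sum over all closed walks of length $q$. The differential is $d\psi_A(B)=\cyc\tr(BA^{q-1})$.

\begin{lemma}\label{lem:basic}
The following hold.
\begin{enumerate}
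\item $\imps(r,k,q)+\imps(r',k,q)\subset\imps(r+r',k,q)$, and $\imps(qN,k,q)$ fills.
\item For $k'\le k$, the set $\imps(r,k',q)$ is both the intersection of $\imps(r,k,q)$ with $(\C^{k'})^{\otimes q}$ and its coordinate projection to that space.
\item $\dim\cl\le n$.
\item If $A$ has size at most $r$ and $\psi(A)=0$, then $\im(d\psi_A)\subset\cl$.
\end{enumerate}
\end{lemma}
\begin{proof}
These facts are standard, cf.\ \cite{CMS}. For (1), take disjoint unions of graphs, and note that a labeled $q$-cycle gives any multiple of $\cyc(x)$. For (2), set $A_i=0$ for $i>k'$. For (3), the map $\psi$ is invariant under conjugation, and a general orbit has dimension $r^2-1$. For (4), take the limit of $\psi(A+\varepsilon B)/\varepsilon$ as $\varepsilon\to0$.
\end{proof}

\begin{definition}
Let $\Xi$ be a matrix with entries in $V^{\otimes h}$, where $h\ge2$. We write $\langle\Xi\rangle$ for the span of its entries. We say that $\Xi$ has \emph{width} at most $\omega$ if $\Xi=\Xi_1\cdots\Xi_h$, where the $\Xi_i$ have entries in $V$ and the $h-1$ inner dimensions are at most $\omega$.
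\end{definition}

Width is subadditive, and it does not increase under multiplication by scalar matrices. Thus we may cut submatrices out of given matrices and place them side by side in a zero matrix, and the width of the result is at most the sum of their widths.

Suppose that the rows and columns of $\Xi$ are indexed by the vertices of a graph. To \emph{attach} $\Xi$ to the graph is to add $h-1$ layers of at most $\omega$ new vertices each, with edges $\Xi_1,\dots,\Xi_h$ leading from the graph through the layers and back.

\subsection{Independence of general vectors}

\begin{lemma}\label{lem:hall}
Consider finitely many sequences, each consisting of $q$ vectors from a fixed basis. Assume that each basis vector occurs at most $q$ times in total. Then general linear combinations, one from each sequence, are linearly independent.
\end{lemma}
\begin{proof}
Any $j$ sequences involve at least $j$ distinct basis vectors. By Hall's theorem the combinations can be specialized to distinct basis vectors.
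\end{proof}

\section{Linear spaces in an image}\label{sec:image}

\subsection{A test for dominance}

The following test is in the spirit of Zak's bounds for linear spaces on nonlinear varieties \cite{Zak}.

\begin{definition}
Let $f:\C^M\to E$ be a polynomial map to a vector space. A subspace $P\subset E^*$ is \emph{transversal} to $f$ if the polynomials $W\circ f$, for $W\in P$, define a reduced scheme of pure codimension $\dim P$.
\end{definition}

\begin{proposition}\label{prop:test}
Suppose that $\im(f)$ has dimension at most $n$ and contains a linear subspace $L$ of dimension $\ell$. If $L^\perp$ contains a transversal subspace $P$ of dimension $\min(\dim E,n+1)-\ell$, then $f$ is dominant.
\end{proposition}
\begin{proof}
Some irreducible component $Z$ of $f^{-1}(L)$ dominates $L$. Every component of a nonempty fiber of $f$ has dimension at least $M-n$. Applying this at a general point of $Z$, which lies on no other component of $f^{-1}(L)$, gives $\dim Z\ge\ell+M-n$.

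The zero scheme $Y$ of the pullback of $P$ contains $Z$, so $\dim P\le n-\ell$. Hence $\dim P=\dim E-\ell$, that is, $P=L^\perp$. Thus $Z$ is a component of $Y$. At a general point of $Z$ the scheme $Y$ is smooth of codimension $\dim(E/L)$, so $df$ maps onto $E/L$. By generic smoothness, $df$ also maps the tangent space of $Z$ onto $L$. Therefore $df$ is surjective at this point.
\end{proof}

\subsection{Transversality for traces}

We identify $\Cyc^q(V)^*$ with the $\sigma$-invariant linear forms on $V^{\otimes q}$. The \emph{leading word} of such a form $W\neq0$ is the lexicographically first word $x$ with $W(x)\ne0$. The elements of a subspace $P$ have exactly $\dim P$ distinct leading words. A \emph{diagonal} is a line in $\mathbb{R}^q$ with direction $(1,\dots,1)$. We view words as points of $\mathbb{R}^q$.

The quadratic weights in the next proof come from Strassen's degeneration of matrix multiplication \cite{Strassen} and its extension to longer cycles \cite{VC,CGZ}. Grouping coordinates along diagonals is familiar from rank-metric codes \cite{Roth}.

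\begin{lemma}\label{lem:groebner}
If the leading words of $P\subset\Cyc^q(V)^*$ lie on at most $r^2/(8q^3)$ diagonals, then $P$ is transversal to $\psi$.
\end{lemma}
\begin{proof}
We may assume $P\neq0$, so that $s=\lfloor r/q\rfloor\ge r/(2q)$. Among the $r$ vertices choose $q$ disjoint layers, each indexed by $\{0,\dots,s-1\}$. Let $y(j,i,i',\alpha)$ be the entry of $A_\alpha$ from vertex $i$ of layer $j$ to vertex $i'$ of layer $j+1$, where $j\in[q]$ is read cyclically. The part of $W(\psi(A))$ involving only these variables is
\[
 q\sum_{x\in[k]^q}\ \sum_{i_1,\dots,i_q}W(x)\prod_{j=1}^q y(j,i_j,i_{j+1},x_j),
\]
and the displayed monomials are distinct. Consider
\[
 Q(i)=\sum_{j=1}^{q-2}(i_{j+1}-i_j-i_q)^2
 =\sum_{j=1}^{q-2}(i_{j+1}-i_j)^2-2i_{q-1}i_q+2i_qi_1+(q-2)i_q^2 .
\]
The second expression shows that $Q(i)$ is a sum of weights of the edges of the closed walk $i=(i_1,\dots,i_q)$. It vanishes exactly when $i_1,\dots,i_{q-1}$ is an arithmetic progression with difference $i_q$. Such a walk is determined by any one of its edges, so these walks are edge-disjoint. They correspond to the nonnegative solutions of $i_1+(q-2)i_q<s$. There are at least $s^2/(2q)\ge r^2/(8q^3)$ of these.

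Represent each diagonal containing a leading word by its point $\delta$ with coordinate sum zero. Assign to it its own walk $\gamma_\delta$ with $Q=0$. We use four weight functions on the variables, in which all unspecified weights are zero:
\begin{enumerate}
\item weight $1$ on every variable not of the form $y(j,i,i',\alpha)$;
\item weight $\alpha k^{q-j}$ on $y(j,i,i',\alpha)$;
\item the edge weights of $Q$, increased by $1$ on the edges of the unassigned walks with $Q=0$;
\item weight $(\alpha-\delta_j)^2$ on the variable with letter $\alpha$ on the $j$-th edge of $\gamma_\delta$.
\end{enumerate}
Choose a graded monomial order which, within each degree, prefers smaller weight for these four functions in turn.

Let $W\in P$ have leading word $x=\delta+c(1,\dots,1)$. The first three weights select the monomials which spell $x$ along an assigned walk $\gamma_{\delta'}$. The fourth weight of such a monomial is
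\[
 |x-\delta'|^2=|\delta-\delta'|^2+qc^2 .
\]
So the initial monomial of $W\circ\psi$ spells $x$ along $\gamma_\delta$.

Distinct words on one diagonal differ in every position. A basis of $P$ with distinct leading words therefore pulls back to polynomials whose initial monomials are squarefree and pairwise coprime. These polynomials form a Gr\"obner basis, and they generate a radical complete intersection ideal.
\end{proof}

\begin{corollary}\label{cor:criterion}
Suppose that $\cl$ contains a linear subspace $L$ satisfying one of the following conditions:
\begin{enumerate}
\item the leading words of $L^\perp$ lie on at most $r^2/(8q^3)$ diagonals;
\item $\min(N,n+1)-\dim L\le r^2/(8q^3)$.
\end{enumerate}
If $\imps(r,k,q)$ is closed, then it fills.
\end{corollary}
\begin{proof}
In both cases Lemma \ref{lem:groebner} applies to any subspace of $L^\perp$ of dimension $\min(N,n+1)-\dim L$. A closed image contains $L$, so it is dense by Proposition \ref{prop:test}.
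\end{proof}

\section{Linear spaces in the closure}\label{sec:linear}

As in \cite{HMS}, we obtain points of the closure by approaching the indeterminacy locus of $\psi$. We look for zeros of $\psi$ at which the differential has very large rank, and apply Lemma \ref{lem:basic}(4).

\subsection{Large physical dimension}

\begin{lemma}\label{lem:onesite}
Let $\Xi$ be a $b\times b$ matrix with entries in $V^{\otimes(q-1)}$ and width at most $\omega$. If $r\ge b+q\omega$, then $\cyc(V\otimes\langle\Xi\rangle)\subset\cl$.
\end{lemma}
\begin{proof}
Let $A$ be obtained by attaching $\Xi$ to $b$ isolated vertices. The length of every closed walk is divisible by $q-1$, so $\psi(A)=0$. For $B$ supported on the original vertices we have $d\psi_A(B)=\cyc\tr(B\Xi)$.
\end{proof}

\begin{lemma}\label{lem:cover}
For general subspaces $S_1,\dots,S_q\subset(\C^q)^{\otimes(q-1)}$ of dimension $q^{q-2}$ we have $\sum_j\sigma^j(\C^q\otimes S_j)=(\C^q)^{\otimes q}$.
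\end{lemma}
\begin{proof}
One example suffices. Use the alphabet $\Z/q$. Since $q\ge3$, the words of length $q-1$ can be split into $q^{q-2}$ groups of $q$ words with equal letter sum. Let $S_j$ be spanned by one general combination from each group, chosen independently for each $j$.

Fix a residue modulo $q$. For each $j$ and each group, exactly one additional letter makes the letter sum equal to this residue. We obtain $q^{q-1}$ vectors in the span of the $q^{q-1}$ words of length $q$ with this sum. Each such word occurs once for every $j$. By Lemma \ref{lem:hall}, the vectors form a basis of this span.
\end{proof}

\begin{proposition}\label{prop:largek}
Fix $q$ and let $t=2^{q+3}q^6$. Let $k$ be sufficiently large in terms of $q$, and assume $r^2\ge(1-\frac1{4t})k^{q-1}/q$. If $\imps(r,k,q)$ is closed, then it fills.
\end{proposition}
\begin{proof}
Implied constants in this proof depend on $q$. Put $d=t\lceil k/(qt^2)\rceil$ and $\tilde k=tqd$, so that $k\le\tilde k\le k+O(1)$. Write $\tilde V=\C^{\tilde k}=\C^t\otimes\C^q\otimes\C^d$. We call the first component of a letter its \emph{color}, and number the letters so that each color forms an interval.

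For each $c\in[t]^{q-1}$ with distinct entries choose a general subspace $S_c$ as in Lemma \ref{lem:cover}, and put
\[
 S=\bigoplus_c\, c\otimes S_c\otimes(\C^d)^{\otimes(q-1)}\subset\tilde V^{\otimes(q-1)} .
\]
Then $\dim S\le(1-1/t)\tilde k^{q-1}/q$. If a word $x$ of length $q$ has distinct colors, then its $q$ cyclic subwords of length $q-1$ have different color sequences. Lemma \ref{lem:cover} thus gives $\cyc(x)\in\cyc(\tilde V\otimes S)$.

Next we arrange a basis of $S$ in a square matrix. Let $g=\lfloor(q-1)/2\rfloor$. Fix $c$, a basis vector of $S_c$ and, if $q$ is even, the middle letter of the word in $[d]^{q-1}$. The corresponding basis vectors of $S$ form a $d^g\times d^g$ matrix, indexed by the first $g$ and the last $g$ letters of that word. If the vector in $S_c$ were a single word, this matrix would have width at most $d^{g-1}$: a walk spells the row index, forgetting one letter at each step, and then spells and records the column index. In general the width is therefore $O(d^{g-1})$.

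Cut each of these matrices into $t^2$ equal squares. The total number $\tau$ of squares satisfies $t^4/4\le\tau=O(d^{q-1-2g})$. Place them in a $\lceil\sqrt\tau\rceil\times\lceil\sqrt\tau\rceil$ grid, padded with zeros. This gives a $b\times b$ matrix $\Xi$ of width $\omega$ with $\langle\Xi\rangle=S$, where
\[
 b^2\le\Big(1+\frac2{t^2}\Big)^2\dim S\le\Big(1-\frac1{2t}\Big)\frac{\tilde k^{q-1}}q,
 \qquad \omega=O(d^{q-2-g})=O(k^{(q-2)/2}).
\]
For large $k$ we have $b+q\omega\le r$. Apply Lemma \ref{lem:onesite} and project to the first $k$ letters. We obtain a linear space $L\subset\cl$ containing $\cyc(x)$ for every $x\in[k]^q$ with distinct colors.

Hence every leading word $x$ of $L^\perp$ has two positions $j<j'$ with $|x_j-x_{j'}|<qd\le2k/t$. The diagonal of $x$ is determined by the differences $x_i-x_j$. So the number of diagonals involved is at most
\[
 \frac{q^2}2\cdot\frac{4k}t\cdot(2k)^{q-2}=\frac{k^{q-1}}{16q^4}\le\frac{r^2}{8q^3}.
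\]
Corollary \ref{cor:criterion}(1) applies.
\end{proof}

\subsection{Many sites}

For small $k$, the attached layers in Lemma \ref{lem:onesite} use up too many vertices. We reduce their share by leaving many consecutive sites unrestricted.

\begin{lemma}\label{lem:manysites}
Let $g\ge1$ and $m=2g<q/2$, and let $b$ be even. Let $\Xi$ be a $(k-1)b\times b$ matrix with entries in $V^{\otimes(q-m)}$ and width at most $\omega$. View it as a $b\times b$ array of columns $\Xi_{ij}$ of height $k-1$, and assume that $\Xi_{ij}=0$ whenever $\lceil i/2\rceil=\lceil j/2\rceil$. If $r\ge k^gb+q\omega$, then
\[
 \cyc(V^{\otimes m}\otimes\langle\Xi\rangle)\subset\cl .
\]
\end{lemma}
\begin{proof}
Put $a=k^g$. We first find scalar matrices $F\in\C^{1\times a}$ and $E\in\C^{a\times(k-1)}$ such that, for general $a\times a$ matrices $X,Y$ with entries in $V$, the map
\[
 \Theta_{X,Y}:V^{a\times a}\to(V^{\otimes m})^{1\times(k-1)},\qquad
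 B\mapsto\sum_{p=0}^{m-1}FX^{p}BY^{m-1-p}E
\]
is surjective. Again one pair $(X,Y)$ suffices.

Let $X$ be the de Bruijn graph on words of length $g$: an edge labeled $\alpha$ leads from $z$ to the last $g$ letters of $z\alpha$. Let $F$ select any vertex. From this vertex there is exactly one walk of length $g$ to $z$, and it spells $z$.

Let $Y$ consist of an isolated vertex and $k-1$ copies of the tree on words of length less than $g$, in which an edge labeled $\alpha$ leads from $\alpha z$ to $z$. It has $a$ vertices. Let the columns of $E$ select the roots. From a word $z'$ there is exactly one walk to a root, and it spells $z'$.

Take for $B$ a single edge labeled $\alpha$, from $z$ to a word $z'$ of length $g-1$ in the $i$-th tree. Then $\Theta_{X,Y}(B)$ has $z\alpha z'$ in position $i$ and zeros elsewhere. This proves surjectivity.

Now choose general $X_1,X_3,\dots,X_{b-1}\in V^{a\times a}$, and put $X_{2i}=\zeta X_{2i-1}$ with $\zeta^q=-1$. Form $A$ by attaching the block matrix $(E\,\Xi_{ij}F)_{i,j}$ to the disjoint union of the graphs $X_i$. It has at most $r$ vertices. A closed walk of length $q$ passes through the attached layers at most once, since $2(q-m)>q$. The walks which avoid the layers contribute $\sum\psi(X_i)=0$. The others contribute zero because $\Xi_{ii}=0$. Hence $\psi(A)=0$.

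Let $\lceil i/2\rceil\ne\lceil j/2\rceil$, and let $B$ be supported on the edges from $X_j$ to $X_i$. A walk of length $q-1$ from $X_i$ to $X_j$ passes through the layers exactly once, so
\[
 d\psi_A(B)=\sum_{p=0}^{m-1}\cyc\tr\big(BX_i^{m-1-p}E\,\Xi_{ij}FX_j^{p}\big)
 =\cyc\big(\Theta_{X_j,X_i}(B)\,\Xi_{ij}\big).
\]
The claim follows because $\Theta_{X_j,X_i}$ is surjective.
\end{proof}

It remains to choose $\Xi$ so that $\cyc$ creates no linear dependencies. For the rest of this section $q$ is larger than an absolute constant, all implied constants are absolute, and
\[
 v=\lfloor q/300\rfloor,\qquad\lambda=k^v,\qquad m=4v,\qquad h=q-m .
\]
Note that $k^2q^5/\lambda\le q^52^{2-v}$ tends to zero as $q\to\infty$, uniformly in $k$.

\begin{lemma}\label{lem:independent}
There is a matrix $\Omega$ with entries in $V^{\otimes h}$ having the following properties.
\begin{enumerate}
\item It has at least $k^{h/2}/(2kq)$ rows and at least that many columns.
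\item It has at most $k^h/q$ entries, of which at least $(1-O(q/\lambda))k^h/q$ are nonzero.
\item Each $s\times s$ submatrix has width at most $qs$, also after any of its entries are replaced by zero.
\item The vectors $\cyc(u\otimes\xi)$, for $u\in[k]^m$ and $\xi$ running through the nonzero entries, are linearly independent.
\end{enumerate}
\end{lemma}
\begin{proof}
Given a function $\theta:[k]^{9v}\to\Z/\lambda^9$, let $\chi(x)$ be the sum of $\theta$ over the $q$ cyclic subwords of length $9v$ of a word $x\in[k]^q$. The function $\chi$ is invariant under rotation. Call $w\in[k]^h$ \emph{separated} if the values $\chi(uw)$, for $u\in[k]^m$, are distinct. We claim that for some $\theta$ the proportion of words which are not separated is at most $(q+1)/\lambda$.

Let $w'$ consist of the last $5v$ letters of $w$. For uniformly random $u$ and $w$, the probability that $w'$ also occurs at a given other position of the cyclic word $uw$ is $k^{-5v}$. Indeed, this event is given by equations $x_i=x_{i+j}$ with fixed $j\not\equiv0 \pmod q$ and $i$ in an interval of length $5v$. They form a forest, since that interval contains no coset of the subgroup of $\Z/q$ generated by $j$. Taking a union bound over $u$ and the position, we see that outside a proportion $q\lambda^4\lambda^{-5}$ of all $w$, the word $w'$ occurs only once in each of the cyclic words $uw$.

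For such $w$ and $u\ne u'$, the word $w'u$ occurs once in the cyclic word $uw$ and never in $u'w$. If $\theta$ is uniformly random, then $\chi(uw)-\chi(u'w)$ is therefore uniformly distributed. So $w$ fails to be separated with probability at most $\lambda^8/\lambda^9$. Averaging over $\theta$ proves the claim, and we fix such a $\theta$.

Let $h_1=\lfloor h/2\rfloor$. The \emph{type} of $y\in[k]^{h_1}$ consists of its first $9v$ letters, its last $9v$ letters, and the sum of $\theta$ over its ordinary subwords of length $9v$. There are at most $\lambda^{27}$ types, and $\chi(uyz)$ depends on $y$ only through its type. Split each type into groups of $q$ words, discarding fewer than $q$ words. Since $h_1\ge28v$, a proportion at most $q/\lambda$ of the words is discarded.

Index the rows of $\Omega$ by the groups $\Gamma$ and the columns by the words $z\in[k]^{h-h_1}$. If the words $yz$ with $y\in\Gamma$ are separated, put
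\[
 \Omega_{\Gamma,z}=\sum_{y\in\Gamma}c_{y,z}\,yz
\]
with general coefficients $c_{y,z}$. Otherwise put $\Omega_{\Gamma,z}=0$. Properties (1) and (2) follow from the estimates above. For (3), use $qs$ disjoint paths spelling the words $y$, then the scalar matrix $(c_{y,z})$, and then $s$ paths spelling the words $z$. This works for any values of the coefficients.

For (4), decompose $\Cyc^q(V)$ into a direct sum according to the value of $\chi$. Each vector $\cyc(u\otimes\Omega_{\Gamma,z})$ lies in one summand. By separation, each nonzero entry contributes at most one vector to a given summand. The vectors in that summand thus have independent general coefficients. A basis vector $\cyc(x)$ occurs in them at most $q$ times, because $x$ has at most $q$ rotations $uyz$. We conclude by applying Lemma \ref{lem:hall} to each summand.
\end{proof}

\begin{proposition}\label{prop:largeq}
Let $q$ be larger than an absolute constant and let $r\ge k^{3\lfloor q/300\rfloor}$. If $\imps(r,k,q)$ is closed, then it fills.
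\end{proposition}
\begin{proof}
Put $\eta=kq^2/\lambda$. Let $b$ be the largest even integer such that
\[
 b\le k^{h/2}\qquad\text{and}\qquad(1+\eta)\lambda^2b\le r .
\]
Since $r\ge\lambda^3$, we have $b\ge\lambda/2$, and so $s=\lceil b/\lambda\rceil\le3b/\lambda$.

Cut $\Omega$ into $s\times s$ tiles. By Lemma \ref{lem:independent}(1), the leftover margins contain a proportion $O(\eta)$ of its entries. Likewise, such tiles can cover all but a proportion $O(\eta)$ of a $(k-1)b\times b$ zero matrix. Place tiles of $\Omega$ in this matrix, beginning with those having the most nonzero entries, until the tiles or the places run out. Then set to zero the $2(k-1)b$ entries which must vanish in Lemma \ref{lem:manysites}. Their number is a proportion $O(\eta)$ of both $(k-1)b^2$ and $k^h/q$. By Lemma \ref{lem:independent}(2), the resulting matrix $\Xi$ has at least
\[
 (1-O(\eta))\min\big((k-1)b^2,\;k^h/q\big)
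\]
nonzero entries.

We used at most $kb^2/s^2$ tiles, so $\Xi$ has width $\omega\le kqb^2/s\le kq\lambda b$. Hence $\lambda^2b+q\omega\le r$. Lemma \ref{lem:manysites}, with $g=2v$, shows that $L=\cyc(V^{\otimes m}\otimes\langle\Xi\rangle)$ lies in $\cl$. By Lemma \ref{lem:independent}(4),
\[
 \dim L\ge(1-O(\eta))\min\big((k-1)(\lambda^2b)^2,\;k^q/q\big).
\]
If $b+2>k^{h/2}$, this minimum is $k^q/q$. Otherwise the maximality of $b$ gives $\lambda^2b\ge(1-O(\eta))r$. As $k^q/q\ge(1-O(\eta))N$, in both cases $\dim L\ge(1-O(\eta))\min(N,n+1)$. Therefore
\[
 \min(N,n+1)-\dim L\le O(\eta kr^2)=O(k^2q^2r^2/\lambda),
\]
which is at most $r^2/(8q^3)$ for large $q$. Corollary \ref{cor:criterion}(2) applies.
\end{proof}

\section{Closedness of site-independent matrix product states}\label{sec:main}

We return to Hackbusch's question and its expected answer.

\begin{conjecture}[{\cite[Conjecture 3.7]{CMS}}]\label{conj}
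Let $r,k\ge2$ and $q\ge3$. If $\imps(r,k,q)$ is closed, then it fills.
\end{conjecture}

We first treat a range in which a missing tensor can be written down. It contains all the parameters considered in \cite[Section 4]{HMS}. As there and in \cite{LQY}, a representation of the tensor would have to be given by an isomorphism.

\begin{theorem}\label{thm:explicit}
If $r\ge2$, $q\ge3$ and $k\ge r^2$, then $\imps(r,k,q)$ is not closed.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:basic}(2) we may take $k=r^2$ and identify $V^*$ with $\C^{r\times r}$. Then $\imps(r,k,q)$ consists of the multilinear forms $\tr(\varphi(u_1)\cdots\varphi(u_q))$, where $\varphi$ is a linear endomorphism of $\C^{r\times r}$.

Choose an invertible matrix $D$ with $\tr(D^q)=0$. The bilinear form $\beta(u,u')=\tr(uu'D^{q-2})$ is nondegenerate. The left and right orthogonal spaces of $D$ are the same hyperplane $H$, and $D\in H$. Write $\C^{r\times r}=U_0\oplus U_1\oplus U_2$ with $U_0=\C D$ and $U_0\oplus U_1=H$. Let $\varphi_\varepsilon$ multiply $U_i$ by $\varepsilon^i$. By the choice of $D$ and $H$, the limit
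\[
 T(u_1,\dots,u_q)=\lim_{\varepsilon\to0}\varepsilon^{-2}\tr\big(\varphi_\varepsilon(u_1)\cdots\varphi_\varepsilon(u_q)\big)
\]
exists. It lies in $\cl$ and vanishes whenever three arguments lie in $U_1\oplus U_2$. The form $T(u,u',D,\dots,D)$ agrees with $\beta$ on $U_i\times U_{2-i}$ and vanishes on the other blocks. It is nondegenerate, because $\beta$ is nondegenerate on $H/\C D$ and pairs $U_0$ with $U_2$.

Suppose that $T$ is represented by some $\varphi$. By nondegeneracy $\varphi$ is invertible, so $U=\varphi(U_1\oplus U_2)$ is a hyperplane. Setting $q-3$ arguments equal to $\varphi^{-1}(I)$, we find $\tr(u_1u_2u_3)=0$ for all $u_i\in U$. As the determinant is irreducible of degree $r\ge2$, some $u\in U$ is invertible. Then the hyperplanes $uU$ and $U$ are orthogonal for the trace form. This gives $2(r^2-1)\le r^2$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:main}
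Conjecture \ref{conj} holds for all but finitely many triples $(r,k,q)$. More precisely, there are absolute constants $q_0$ and $r_0$ such that it holds whenever $q\ge q_0$, or $r\ge r_0$, or $k\ge r^2$.
\end{theorem}
\begin{proof}
First let $q$ be large and put $v=\lfloor q/300\rfloor$. If $r<10^4$, the set is not closed by Lemma \ref{lem:W}. If $10^4\le r\le k^{3v}$, it is not closed by Proposition \ref{prop:small}, since $288v+122\le q$. If $r\ge k^{3v}$, we apply Proposition \ref{prop:largeq}. This gives $q_0$.

Now fix $q<q_0$, and let $t$ be as in Proposition \ref{prop:largek}. Choose $k_1\ge2$ so that for all $k>k_1$ that proposition applies and $(1-1/k)^{q-1}\ge1-\frac1{4t}$. By Lemma \ref{lem:basic}(1), there is $r_1$ such that $\imps(r,k_1,q)$ fills for all $r\ge r_1$.

Let $r\ge r_1$, and suppose that $\imps(r,k,q)$ is closed and does not fill. Take the least $k$ with this property. By Lemma \ref{lem:basic}(2), we have $k>k_1$, and $\imps(r,k-1,q)$ is closed and hence fills. Counting its parameters gives $(k-1)r^2\ge(k-1)^q/q$, so
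\[
 r^2\ge\Big(1-\frac1{4t}\Big)\frac{k^{q-1}}q .
\]
This contradicts Proposition \ref{prop:largek}. We let $r_0$ be the maximum of the numbers $r_1$ over $3\le q<q_0$.

The case $k\ge r^2$ is Theorem \ref{thm:explicit}. Only finitely many triples satisfy $q<q_0$, $r<r_0$ and $k<r^2$.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{A missing tensor for every number of sites}
Take $r=2$ and $D=\operatorname{diag}(1,\zeta)$ with $\zeta^q=-1$ in Theorem \ref{thm:explicit}. The curve of matrices
\[
 \begin{bmatrix}e_1+\varepsilon^2e_4&\varepsilon e_2\\ \varepsilon e_3&\zeta e_1\end{bmatrix}
\]
yields the tensor
\[
 T=\cyc\Big(e_4e_1^{q-1}+\sum_{p=0}^{q-2}\zeta^p\,e_2e_1^pe_3e_1^{q-2-p}\Big).
\]
It lies in $\overline{\imps(2,4,q)}\setminus\imps(2,4,q)$ for all $q\ge3$, of either parity.

\subsection{Three sites and two letters}
For $q=3$ we have $N=(k^3+2k)/3$. By Theorem \ref{thm:main}, for large $k$ the set $\imps(r,k,3)$ is not closed for any $r\ge2$ with $3r^2<k^2+k+3$. At the other extreme, for large $q$ the set $\imps(r,2,q)$ is not closed for any $r\ge2$ with $r^2+1<2^q/q$.

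\appendix
\section{Small bond dimension}

Let $w=\cyc(e_1^{q-1}e_2)$ be the W-state. It is the limit of $((e_1+\varepsilon e_2)^q-e_1^q)/\varepsilon$, so it lies in $\overline{\imps(2,k,q)}$. The next lemma is known, with a better bound \cite[Theorem 3.5 and Corollary 3.6]{CMS}, \cite{PVWC}. We include a short proof for completeness.

\begin{lemma}\label{lem:W}
If $r\ge2$ and $q\ge(r^2+1)(r^2+r)$, then $w\notin\imps(r,k,q)$. In particular, this set is not closed.
\end{lemma}
\begin{proof}
Suppose that $w=\psi(A)$. Split $A_1$ into an invertible and a nilpotent block. Let $X$ be the invertible block and $Y$ the corresponding block of $A_2$. Replacing $(A_1,A_2)$ by $(X,Y)$ preserves the trace of any word in which the factors $A_2$ are cyclically separated by at least $r$ factors $A_1$. In particular, $\tr(YX^{q-1})\ne0$.

Let $U$ be the span of the matrices $Z_a=X^aYX^{-a-1}$ for $a\in\Z$. By the Cayley--Hamilton theorem for conjugation by $X$, any $r^2$ consecutive ones span $U$. For $0\le a_1<\dots<a_j<q$, the product $Z_{a_1}\cdots Z_{a_j}X^q$ is a word of length $q$ with $j$ factors $Y$. Let the $a_i$ range over intervals of length $r^2$, each followed by a gap of length $r$. We obtain $\tr(U^jX^q)=0$ for $2\le j\le r^2+1$.

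Let $R$ be the algebra generated by $U$, without adjoining a unit. For dimension reasons the spaces $U^j$ above span $R^2$. The radical $J$ of $R$ is normalized by $X$, so $JX^q$ consists of nilpotent matrices. Since $R=R^2+J$, we get $\tr(RX^q)=0$. But $\tr(Z_0X^q)\ne0$.
\end{proof}

For a tuple $A$, let $\cA_l(A)$ be the span of all products of exactly $l$ of its matrices. If this is the whole matrix algebra for some $l\ge1$, then the same holds for all larger $l$. The $l$-th \emph{flattening} of a tensor is its matrix in $V^{\otimes l}\otimes V^{\otimes(q-l)}$. For $\psi(A)$, its rank is that of the trace pairing on $\cA_l(A)\times\cA_{q-l}(A)$.

We use a theorem of Klep and \v{S}penko \cite{KS}: for a general $k$-tuple $A$ of $s\times s$ matrices, $\cA_l(A)=\C^{s\times s}$ when $l=2\lceil\log_ks\rceil$.

\begin{lemma}\label{lem:span}
Let $C$ be an irreducible tuple of size $\rho>6480$. If $\cA_l(C)$ has codimension at most $5\rho$ for $\mu\le l\le\mu+10$, then $\cA_{8\mu+20}(C)=\C^{\rho\times\rho}$.
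\end{lemma}
\begin{proof}
Write $\cA_l=\cA_l(C)$ and let $y\ne0$ be a column vector. By irreducibility, $U=\sum_{j=0}^5\cA_jy$ has dimension at least $6$. The codimension bound gives $(\rho-\dim\cA_\mu U)\dim U\le5\rho$, so $\dim\cA_\mu U\ge\rho/6$. Hence $\dim\cA_{\mu+j}y\ge\rho/36$ for some $j\le5$. Similarly, for a row vector $z\ne0$ we have $\dim z\cA_{\mu+j'}\ge\rho/36$ for some $j'\le5$. Since $(\rho/36)^2>5\rho$, it follows that
\[
 z\,\cA_{\mu+j'}\,\cA_{\mu+10-j-j'}\,\cA_{\mu+j}\,y\ne0 .
\]
Thus $\mathcal B=\cA_{3\mu+10}$ satisfies $\mathcal By=\C^\rho$ for all $y\ne0$.

Suppose that $D\ne0$ is orthogonal to $\cA_{8\mu+20}=\mathcal B\cA_{2\mu}\mathcal B$ for the trace form. The span $\mathcal D$ of $\mathcal BD\mathcal B$ is then orthogonal to $\cA_{2\mu}$, and $\mathcal Dy=\C^\rho$ for all $y\ne0$. An element $D_0$ of maximal rank in $\mathcal D$ satisfies $\mathcal D\ker D_0\subset\im D_0$, so it is invertible. Now $D_0\cA_\mu$ and $\cA_\mu$ are orthogonal subspaces of dimension greater than $\rho^2/2$, which is impossible.
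\end{proof}

\begin{proposition}\label{prop:small}
If $r\ge10^4$ and $q\ge96\lceil\log_kr\rceil+122$, then $\imps(r,k,q)$ is not closed.
\end{proposition}
\begin{proof}
Put $s=r-2$, $\mu=2\lceil\log_kr\rceil$ and $\nu=8\mu+20$, so that $q\ge6\nu+2$. Let $A$ be a general tuple of size $s$. Then $T=\psi(A)+w$ lies in $\cl$. For $\mu\le l\le q-\mu$, its $l$-th flattening has rank at least $s^2-4$.

Suppose that $T$ has a representation of size $r$. We may replace it by the direct sum of its composition factors. If all of these had size at most $r-3$, the flattenings of $T$ would have rank at most $(r-3)^2+9<s^2-4$. Hence $T=\psi(C)+\psi(C')$, where $C$ is irreducible of size $\rho\in[r-2,r]$ and $C'$ has size at most $2$. For $\mu\le l\le q-\mu$ we obtain
\[
 \dim\cA_l(C)\ge s^2-8\ge\rho^2-5\rho .
\]
By Lemma \ref{lem:span}, $\cA_l(C)=\C^{\rho\times\rho}$ for all $l\ge\nu$.

Consider $\Delta=\psi(C)-\psi(A)=w-\psi(C')$, whose flattenings have rank at most $8$. We show that $\Delta=0$, by a variant of the uniqueness argument for injective matrix product states (cf.\ \cite{PVWC}). Let
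\[
 R_l=\cA_l(C\oplus A)\subset\C^{\rho\times\rho}\times\C^{s\times s}.
\]
For $l\ge\nu$ this space projects onto each factor. If $R_{\nu+1}$ contained some $(D,0)\ne0$, then multiplying on both sides would show that $R_l$ is the entire product for $l\ge3\nu+1$. The middle flattening of $\Delta$ would then have rank $\rho^2+s^2$. So $R_{\nu+1}$ projects isomorphically onto $\C^{s\times s}$.

Let $x=(C_1,A_1)\in R_1$. As $A_1$ is invertible, the subspace $xR_\nu$ of $R_{\nu+1}$ projects onto $\C^{s\times s}$, and therefore equals $R_{\nu+1}$. Multiplying on the right gives $R_{l+1}=xR_l$ for all $l\ge\nu$. Hence $\dim R_q\le s^2$, and $R_q$ also projects isomorphically onto $\C^{s\times s}$. The coordinates of $\Delta$ thus have the form $\tr(GA_{i_1}\cdots A_{i_q})$ for a fixed matrix $G$. The middle flattening of $\Delta$ has rank $s\cdot\operatorname{rank}G$, which forces $G=0$.

We conclude that $w=\psi(C')\in\imps(2,k,q)$. Since $q\ge30$, this contradicts Lemma \ref{lem:W}.
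\end{proof}

\begin{thebibliography}{PVWC07}

\bibitem[BLF22]{BLF}
T.~Barthel, J.~Lu, and G.~Friesecke.
On the closedness and geometry of tensor network state sets.
\emph{Lett. Math. Phys.} 112, 2022. arXiv:2108.00031.

\bibitem[BIM$^+$20]{BIMPS}
M.~Bl\"aser, C.~Ikenmeyer, M.~Mahajan, A.~Pandey, and N.~Saurabh.
Algebraic branching programs, border complexity, and tangent spaces.
In \emph{35th Computational Complexity Conference}, 2020. arXiv:2003.04834.

\bibitem[CGZ26]{CGZ}
C.-Y.~Chang, F.~Gesmundo, and J.~Zuiddam.
Border subrank of higher order tensors and algebras.
arXiv:2604.19872, 2026.

\bibitem[CMS23]{CMS}
A.~Czapli\'nski, M.~Micha{\l}ek, and T.~Seynnaeve.
Uniform matrix product states from an algebraic geometer's point of view.
\emph{Adv. in Appl. Math.} 142, 2023. Numbering as in arXiv:1904.07563.

\bibitem[HMS18]{HMS}
C.~Harris, M.~Micha{\l}ek, and E.~C.~Sert\"oz.
Computing images of polynomial maps.
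arXiv:1801.00827, 2018.

\bibitem[K\v{S}16]{KS}
I.~Klep and \v{S}.~\v{S}penko.
Sweeping words and the length of a generic vector subspace of $M_n(\mathbb F)$.
\emph{J. Combin. Theory Ser. A} 143:56--65, 2016.

\bibitem[LQY12]{LQY}
J.~M.~Landsberg, Y.~Qi, and K.~Ye.
On the geometry of tensor network states.
\emph{Quantum Inf. Comput.} 12:346--354, 2012.

\bibitem[PVWC07]{PVWC}
D.~P\'erez-Garc\'ia, F.~Verstraete, M.~M.~Wolf, and J.~I.~Cirac.
Matrix product state representations.
\emph{Quantum Inf. Comput.} 7:401--430, 2007.

\bibitem[Rot91]{Roth}
R.~M.~Roth.
Maximum-rank array codes and their application to crisscross error correction.
\emph{IEEE Trans. Inform. Theory} 37:328--336, 1991.

\bibitem[Str87]{Strassen}
V.~Strassen.
Relative bilinear complexity and matrix multiplication.
\emph{J. Reine Angew. Math.} 375/376:406--443, 1987.

\bibitem[VC17]{VC}
P.~Vrana and M.~Christandl.
Entanglement distillation from Greenberger--Horne--Zeilinger shares.
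\emph{Comm. Math. Phys.} 352:621--627, 2017.

\bibitem[Zak93]{Zak}
F.~L.~Zak.
\emph{Tangents and Secants of Algebraic Varieties}.
American Mathematical Society, 1993.

\end{thebibliography}
\end{document}
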